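\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Des}{\operatorname{Des}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\enspace}

\begin{document}

\title{Pattern Avoidance and Symmetric Functions Beyond the First Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi\subseteq S_k$ be a set of patterns, not all monotone. Marmor proved that $|\Pi|\ge k-1$ if the permutations of length $k$ avoiding $\Pi$ have a symmetric quasisymmetric generating function. He asked what happens at lengths $n>k$, a question that was open even for one pattern.

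We show that, for large $k$, the same tight bound follows from symmetry at any single length $k\le n\le 5k/4$. It follows from symmetry at any single length $n\ge k$ unless $\Pi$ has both a long increasing run and a long decreasing run. We also answer Marmor's question. For $k\ge12$, a nonempty set of at most seven non-monotone patterns gives symmetry at no length $n\ge k$, while eight patterns can give symmetry at all large lengths. For a fixed number of patterns defining an infinite class, symmetry cannot occur before $n$ is of order $k^2$, and this order is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We write permutations of $\{1,\dots,n\}$ in one-line notation and denote their set by $S_n$. The permutations $\iota_n=12\dots n$ and $\delta_n=n\dots21$ are called \emph{monotone}. A permutation $\sigma$ \emph{contains} the pattern $\pi$ if some subsequence of $\sigma$ is in the same relative order as $\pi$, and otherwise it \emph{avoids} $\pi$. For $\Pi\subseteq S_k$, let $S_n(\Pi)$ be the set of permutations in $S_n$ avoiding every member of $\Pi$.

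A set of permutations is \emph{symmetric} if its quasisymmetric generating function, recalled in Section~\ref{sec:prelim}, is a symmetric function. Knuth classes~\cite{Ge} and conjugacy classes~\cite{GR} are classical examples. The arc permutations of Elizalde and Roichman~\cite{ER} are an example defined by pattern avoidance. Hamaker, Pawlowski and Sagan~\cite{HPS} began the systematic study of the sets $\Pi$ for which $S_n(\Pi)$ is symmetric for every $n$. Such sets are called \emph{symmetrically avoided}. Bloom and Sagan~\cite{BS} studied those with at most two elements, and conjectured that for fixed $p\ge3$ and large $k$ none has $p$ elements. Marmor proved this in a sharp form.

\begin{theorem}[{Marmor~\cite[Theorem 1.4 and Lemma 4.5]{Ma}}]\label{thm:marmor}
Let $k\ge5$, and let $\Pi\subseteq S_k$ contain a non-monotone pattern. If $S_k(\Pi)$ is symmetric, then $|\Pi|\ge k-1$.
\end{theorem}

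The bound is attained by the symmetrically avoided set~\cite[Section 5]{HPS}
\begin{equation}\label{eq:tight}
\{\,k12\dots(k-1),\ \ 1k2\dots(k-1),\ \ \dots,\ \ 12\dots(k-2)k(k-1)\,\}.
\end{equation}
Le~\cite{Le} has since classified all symmetrically avoided sets with at most $k-1$ elements.

These lower bounds come from the length $n=k$, where $S_k(\Pi)$ is just the complement of $\Pi$. They say nothing about other lengths, and symmetry can fail at one length and hold at all later ones~\cite[Section 6]{BS}. Marmor therefore called $\Pi$ \emph{eventually symmetrically avoided} if $S_n(\Pi)$ is symmetric for all large $n$. He asked the following question, and noted that it was open even for $p=1$.

\begin{question}[{\cite[Section 5.3]{Ma}}]\label{q}
Fix $p$. Is it true, for all large $k$, that no $p$-element subset of $S_k$ containing a non-monotone pattern is eventually symmetrically avoided?
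\end{question}

We first extend Theorem~\ref{thm:marmor} from one length to a linear range of lengths, with no loss in the bound.

\begin{theorem}\label{thm:linear}
Let $k$ be larger than an absolute constant, and let $\Pi\subseteq S_k$ contain a non-monotone pattern. If $S_n(\Pi)$ is symmetric for some $n$ with $k\le n\le5k/4$, then $|\Pi|\ge k-1$.
\end{theorem}

Some restriction on $n$ is necessary. Without one, the true bounds are constants, which we determine exactly.

\begin{theorem}\label{thm:eight}
Let $k\ge12$, let $\Pi\subseteq S_k$ contain a non-monotone pattern, and suppose that $S_n(\Pi)$ is symmetric for some $n\ge k$.
\begin{enumerate}
\item If $\Pi$ contains no monotone pattern, then $|\Pi|\ge8$.
\item If $\Pi$ contains exactly one monotone pattern, then $|\Pi|\ge5$.
\end{enumerate}
In both cases, every size from the stated bound up to $k!-2$ is attained by a set for which $S_n(\Pi)$ is symmetric for all $n\ge9k^2$.
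\end{theorem}

If $\Pi$ contains both monotone patterns, then $S_n(\Pi)$ is empty, and hence symmetric, for $n>(k-1)^2$ by the Erd\H{o}s--Szekeres theorem~\cite{ES}. We thus obtain a complete answer to Question~\ref{q}.

\begin{corollary}
The answer to Question~\ref{q} is positive if and only if $p\le2$. For sets avoided by infinitely many permutations it is positive if and only if $p\le4$. For sets without monotone patterns it is positive if and only if $p\le7$.
\end{corollary}

When a bounded number of patterns does give symmetry, it does so late.

\begin{theorem}\label{thm:quadratic}
Let $\Pi\subseteq S_k$ consist of $p$ patterns, of which at least one is non-monotone and at most one is monotone. Then $S_n(\Pi)$ is not symmetric for any $n$ with
\[
k\le n\le\frac{k^2}{1000\,p^2}.
\]
\end{theorem}

By Theorem~\ref{thm:eight}, the order $k^2$ is optimal for every fixed $p\ge5$.

All three proofs use a bound that holds at every length. An \emph{increasing run} is an increasing sequence of consecutive entries, not necessarily maximal, and a \emph{decreasing run} is defined likewise. Throughout the paper, $a$ and $d$ denote the greatest lengths of an increasing and of a decreasing run in a member of $\Pi$.

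\begin{theorem}\label{thm:runs}
Let $k\ge12$, and let $\Pi\subseteq S_k$ contain a non-monotone pattern. If $S_n(\Pi)$ is symmetric for some $n\ge k$, then
\[
|\Pi|\ge\min\{k-1,\ 2k-a-d\}.
\]
In particular, $|\Pi|\ge k-1$ whenever $a+d\le k+1$.
\end{theorem}

This is tight for every $n$, since the set~\eqref{eq:tight} has $a=k-1$ and $d=2$.

Section~\ref{sec:prelim} translates symmetry into a statement about rearranging monotone blocks. We prove Theorem~\ref{thm:runs} in Section~\ref{sec:runs}, and Theorems~\ref{thm:linear}, \ref{thm:eight} and~\ref{thm:quadratic} in Sections~\ref{sec:linear}, \ref{sec:eight} and~\ref{sec:quadratic}. Section~\ref{sec:further} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

The \emph{descent set} of $\sigma\in S_n$ is $\Des(\sigma)=\{i:\sigma_i>\sigma_{i+1}\}$. The other indices $i<n$ are \emph{ascents}. The \emph{quasisymmetric generating function} of a multiset $\M$ of elements of $S_n$ is $\sum_{\sigma\in\M}F_{\Des(\sigma)}$. Here $F_S$ is the sum of the monomials $x_{i_1}\cdots x_{i_n}$ with $i_1\le\dots\le i_n$ and with $i_j<i_{j+1}$ for $j\in S$. We call $\M$ \emph{symmetric} if this function is symmetric.

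\begin{definition}
A \emph{template} of size $n$ is a sequence of \emph{blocks} whose sizes add up to $n$. A block of size $s$ is either increasing, written $\I_s$, or decreasing, written $\D_s$. We write $1$ for the \emph{singleton} $\I_1=\D_1$, use exponents for repeated blocks, and ignore blocks of size zero.

A permutation in $S_n$ \emph{respects} a template $T$ if, when it is cut into consecutive segments of the given sizes, each segment is monotone in the direction of its block. We write $\M(T)$ for the multiset of elements of $\M$ that respect $T$.
\end{definition}

For increasing blocks, the next lemma is the criterion of~\cite[Lemma 4.2]{Ma}, which is implicit in~\cite{GR}. Its extension by inclusion--exclusion appears in other terms in~\cite[Section 3]{Le}.

\begin{lemma}\label{lem:criterion}
A multiset $\M$ is symmetric if and only if $|\M(T)|=|\M(T')|$ whenever $T'$ is a rearrangement of the blocks of $T$.
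\end{lemma}

\begin{proof}
The coefficient of $x_1^{s_1}\cdots x_r^{s_r}$ in the generating function is $|\M(\I_{s_1},\dots,\I_{s_r})|$. This proves the statement for increasing blocks. By inclusion--exclusion, the indicator that a segment respects $\D_s$ is the sum, over all compositions $(s_1,\dots,s_r)$ of $s$, of $(-1)^{s-r}$ times the indicator that it respects $(\I_{s_1},\dots,\I_{s_r})$. Expanding all decreasing blocks of $T$ and $T'$ in this way gives two signed sums that agree term by term.
\end{proof}

In particular, $S_n$ is symmetric, and symmetry is preserved by reversal and by complementation ($\sigma_i\mapsto n+1-\sigma_i$). From now on we put
\[
\B=S_n\setminus S_n(\Pi),
\]
so that $\B$ is symmetric exactly when $S_n(\Pi)$ is.

\begin{definition}
A pattern \emph{fits} in a template if it can be cut into consecutive, possibly empty pieces, one for each block, so that each piece is no longer than its block and is monotone in its direction. A block is \emph{full} if its piece has the same size as the block.
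\end{definition}

\begin{lemma}\label{lem:fit}
Suppose that $\B$ is symmetric. If some member of $\Pi$ fits in a template $T$ of size $n$, then some member of $\Pi$ fits in each rearrangement of $T$.
\end{lemma}

\begin{proof}
An occurrence of $\pi$ in a permutation respecting $T$ shows that $\pi$ fits in $T$. Conversely, if $\pi$ fits, we can fill up each block monotonically with new real numbers. Hence $\B(T)\ne\emptyset$ if and only if some member of $\Pi$ fits in $T$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\section{Proof of Theorem~\ref{thm:runs}}\label{sec:runs}

We start by sliding one large block through the permutation.

\begin{lemma}\label{lem:slide}
Suppose that $\B$ is symmetric, where $n\ge k$ and $\Pi\neq\emptyset$. For $0\le i\le k-d$, let
\[
\Pi_i=\{\pi\in\Pi:\pi_{i+1}>\dots>\pi_{i+d}\}.
\]
Then every $\Pi_i$ is nonempty, and $\Pi_i\cap\Pi_j=\emptyset$ for $0<|i-j|<d$. In particular, at least $\min\{d,k-d+1\}$ patterns have a decreasing run of length $d$. The same holds for increasing runs, with $a$ in place of $d$.
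\end{lemma}

\begin{proof}
Let $m=k-d$, and consider a template made of $\D_{n-m}$ and other blocks of total size $m$. A member of $\Pi$ that fits puts at most $d$ entries in $\D_{n-m}$. It therefore puts exactly $d$ there, and all other blocks are full. So $\Pi_i$ consists of the patterns that fit in $(1^i,\D_{n-m},1^{m-i})$. Some $\Pi_i$ is nonempty, hence all are, by Lemma~\ref{lem:fit}. Two distinct overlapping decreasing runs of length $d$ would form a longer one, which gives the disjointness.
\end{proof}

The next lemma is a multiset version of the rank argument in~\cite{Ma}, in the form credited there to Alon~\cite[Section 5.1]{Ma}.

\begin{lemma}\label{lem:rank}
Let $\M$ be a symmetric multiset of elements of $S_m$, where $m\ge4$. Then $\M$ has a non-monotone element if and only if $|\M(\D_2,1^{m-2})|>|\M(\D_3,1^{m-3})|$. In that case its elements have at least $m-2$ distinct descent sets.
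\end{lemma}

\begin{proof}
Let $X_i$ be the indicator of a descent at $i$, and take all sums over $\M$. By Lemma~\ref{lem:criterion}, the numbers $q=\sum X_i$, $q_1=\sum X_iX_{i+1}$ and $q_2=\sum X_iX_j$, where $|i-j|\ge2$, do not depend on the indices. The first statement follows from $\sum(X_i-X_{i+1})^2=2(q-q_1)$.

If $q>q_1$, consider the $(m-1)\times(m-1)$ matrix with entries $\sum(X_i-q_2/q)X_j$. It is a sum of matrices of rank at most one, one for each descent set that occurs. It is also tridiagonal, with $q-q_2$ on the diagonal and $q_1-q_2$ beside it. These two numbers are not both zero, so its rank is at least $m-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
By complementation, assume that $2\le d\le a$. Put $m=k-d$ and $N=n-m$.

If $d\ge m+2$, then $a+d\ge k+2$. An increasing and a decreasing run share at most one entry, so no pattern has runs of both extreme lengths. Lemma~\ref{lem:slide} gives $|\Pi|\ge(k-a+1)+(k-d+1)$.

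Assume now that $d\le m+1$, so that $m\ge6$. The \emph{tail} of a member of $\Pi_0$ is the pattern formed by its last $m$ entries. We distinguish three cases.

\step{Case 1: some tail is non-monotone}
For $i=0,1$, let $\M_i$ be the multiset of patterns formed by the last $m-i$ entries of the permutations in $\B(1^i,\D_N,1^{m-i})$. As in Lemma~\ref{lem:slide}, its distinct elements are exactly the patterns formed by the last $m-i$ entries of members of $\Pi_i$. For every template $U$ of size $m-i$ we have $|\M_i(U)|=|\B(1^i,\D_N,U)|$. Hence both multisets are symmetric, and $|\M_1(U)|=|\M_0(U,1)|$.

By Lemma~\ref{lem:rank}, $\M_1$ has a non-monotone element because $\M_0$ does. The same lemma gives $|\Pi_0|\ge m-2$ and $|\Pi_1|\ge m-3$. The sets $\Pi_0,\dots,\Pi_{d-1}$ are disjoint and nonempty, so
\[
|\Pi|\ge(m-2)+(m-3)+(d-2)=k+m-7\ge k-1.
\]

\step{Case 2: some tail is increasing}
For each $0\le i\le m$, some pattern fits in $(\D_N,\I_i,\I_{m-i})$, and hence some pattern fits in $(\I_i,\D_N,\I_{m-i})$. By maximality of $d$, its descent set is the interval $\{i+1,\dots,i+d-1\}$. This gives $m+1$ patterns, and shows that $a\ge m+1>k-a$.

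By Lemma~\ref{lem:slide}, at least $k-a-1$ patterns have an increasing run of length $a$ that is neither initial nor final. Their descent sets are not intervals. Thus $|\Pi|\ge(m+1)+(k-a-1)=2k-a-d$.

\step{Case 3: some tail is decreasing}
Then $m\le d$. For each $0\le i<m$, some pattern fits in $(\D_i,\D_N,\D_{m-i})$. It lies in $\Pi_i$, so these $m$ patterns are distinct. Each has at most two ascents, and so has no increasing run of length $a\ge6$. Since $a\ge d\ge k/2$, Lemma~\ref{lem:slide} gives at least $k-a$ patterns with such a run. Thus $|\Pi|\ge m+k-a=2k-a-d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

Throughout this section $k$ is large and $t=n-k\le k/4$. We assume, for a contradiction, that $\B$ is symmetric and $|\Pi|\le k-2$. Put $\lambda=\lceil7\ln k\rceil$ and $\mu=6\lambda$.

\begin{lemma}\label{lem:few}
Every member of $\Pi$ has fewer than $\mu$ descents or fewer than $\mu$ ascents.
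\end{lemma}

\begin{proof}
Suppose that $\pi\in\Pi$ has at least $\mu$ of each. We can greedily choose $2\lambda$ disjoint pairs of adjacent entries, half of them decreasing and half increasing. Group the other entries into adjacent pairs, leaving at most $2\lambda+1$ single entries. Then break up some of these additional pairs until there are at least $t$ single entries. Their number is now $t+q$, with $0\le q\le2\lambda+1$.

Put each pair in a block of size two, put $t$ single entries in blocks of size two of either direction, and put the other $q$ in singletons. Thus $\pi$ fits in a template of size $n$ with $r=(n-q)/2$ blocks of size two. If $b_0$ pairs are decreasing, then $\lambda\le b_0\le r-t-\lambda$, and the number $b$ of blocks $\D_2$ can be any of $b_0,\dots,b_0+t$. Since $t\le n/5$, we have $t+\lambda\le0.42r$. So we can arrange that
\[
t+\lambda\le b\le r-t-\lambda.
\]

Consider the $2^r$ templates made of $r$ blocks of size two followed by $q$ singletons. By Lemma~\ref{lem:fit}, some pattern fits in each of the $\binom rb$ templates with $b$ blocks $\D_2$. We claim that a fixed pattern $\rho$ fits in at most $\sum_{j\le t}\binom rj$ of the $2^r$ templates.

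Append $t$ fixed new numbers to $\rho$, and distribute the entries from left to right, giving each block as many as it can take. Call a block of size two \emph{missed} if it gets only one entry. By induction, after each block this procedure has placed at least as many entries as any other distribution. So if $\rho$ fits, at most $t$ blocks are missed. At each step exactly one of $\I_2$ and $\D_2$ would be missed, so the positions of the missed blocks determine the template. This proves the claim.

Since $\binom r{j+1}\ge\frac43\binom rj$ for $j+1\le0.42r$, we obtain the contradiction
\[
|\Pi|\ge\binom r{t+\lambda}\Big/\Big((t+1)\binom rt\Big)\ge\frac{(4/3)^\lambda}{k}\ge k.\qedhere
\]
\end{proof}

Let $\Pi^+$ consist of the patterns with fewer than $\mu$ descents. By complementation, we may assume that it contains a non-monotone pattern. Let $\ell$ be the greatest length of a decreasing run in $\Pi^+$, so that $2\le\ell\le\mu$, and put $m=k-\ell$. An \emph{interval pattern} is one whose descent set is $\{i+1,\dots,i+\ell-1\}$ for some $0\le i\le m$.

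\begin{lemma}\label{lem:interval}
For each $0\le i\le m$, the set $\Pi$ contains a pattern with descent set $\{i+1,\dots,i+\ell-1\}$.
\end{lemma}

\begin{proof}
Consider a template of size $n$ made of $\D_{t+\ell}$, at most one further block $\D_2$, and at most $\mu+4$ increasing blocks. A member of $\Pi$ that fits has at most $t+2\mu+6$ descents, so it lies in $\Pi^+$ by Lemma~\ref{lem:few}. It therefore puts exactly $\ell$ entries in $\D_{t+\ell}$, and all other blocks are full.

Let $\pi\in\Pi^+$ have a decreasing run of length $\ell$, and suppose that it has a further descent. By maximality of $\ell$, that descent involves two entries outside the run. So $\pi$ fits in a template made of $\D_{t+\ell}$, $\D_2$, and at most $\mu+2$ increasing blocks of total size $m-2$.

Let $i,j\ge0$ satisfy $i+j\le m-2$. After splitting at most two increasing blocks, we can rearrange the template so that increasing blocks of total size $i$ precede $\D_{t+\ell}$, and increasing blocks of total size $j$ lie between it and a later $\D_2$. By Lemma~\ref{lem:fit}, some member of $\Pi^+$ has descents at $i+1$ and $i+\ell+j+1$. Hence $\binom m2\le|\Pi|\binom\mu2$, which is false for large $k$.

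So every member of $\Pi^+$ with a decreasing run of length $\ell$ is an interval pattern. The same rearrangement, without $\D_2$, shows that such a run starts at each position $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Lemma~\ref{lem:interval} gives $k-\ell+1$ interval patterns. Hence $\ell\ge3$, and at most $\ell-3$ members of $\Pi$ are not interval patterns. If $\ell=3$, then $a=k-2$ and $d=3$, contrary to Theorem~\ref{thm:runs}.

Suppose that $\ell\ge4$, and put $q=k-3t-2\mu-8\ge k/5$. An interval pattern with $i=0$ fits in
\[
T=(\D_2^{\,2},\ 1^{\ell-4},\ \D_2^{\,t},\ \I_2^{\,t+\mu+2},\ 1^{q-\ell+4}),
\]
with one entry in each block of the group $\D_2^{\,t}$. We construct a rearrangement $T'$ in which no member of $\Pi$ fits, contradicting Lemma~\ref{lem:fit}.

Let $Z$ be the union of the descent sets of the non-interval patterns in $\Pi^+$, so that $|Z|\le\mu^2$. Build $T'$ from left to right. At each stage, let $\nu$ be one more than the total size of the blocks placed so far, with each $\D_2$ counted as having size one. If $[\nu-\mu,\nu]$ meets $Z$, place a singleton. Otherwise place $\D_2$ followed by $\I_2$. Once all $t+2$ blocks $\D_2$ are placed, append the remaining blocks. This is possible because the process needs at most $(\mu+1)\mu^2\le q$ singletons.

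Suppose that $\rho\in\Pi$ fits in $T'$. It leaves exactly $t$ places empty. Let $F$ be the number of full blocks $\D_2$, and discount one empty place in each of the other $t+2-F$ blocks $\D_2$. Exactly $F-2$ empty places remain, so $F\ge2$. There are three possibilities.
\begin{itemize}
\item If $\rho\notin\Pi^+$, then fewer than $\mu$ blocks $\I_2$ are full. This leaves more than $t$ places empty.
\item If $\rho$ is an interval pattern, then its entries between two full blocks $\D_2$ are decreasing. So the block $\I_2$ after each of the first $F-1$ full blocks $\D_2$ is not full. This gives $F-1$ remaining empty places.
\item Otherwise $F<\mu$. The first full block $\D_2$, placed at the value $\nu$, gives a descent of $\rho$ in $[\nu-(F-2),\nu]$. This descent lies in $Z$.
\end{itemize}
Each possibility is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:eight}}\label{sec:eight}

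We first give the construction. Let
\[
\Pi_\uparrow=\{\,2134\dots k,\ \ 12\dots(k-2)k(k-1),\ \ k12\dots(k-1),\ \ 23\dots k1\,\},
\]
and let $\Pi_\downarrow$ consist of the complements of these four patterns.

\begin{lemma}\label{lem:construction}
If $\sigma\ne\iota_n$ avoids $\Pi_\uparrow$, then its increasing subsequences have length at most $3k-8$.
\end{lemma}

\begin{proof}
Take a longest increasing subsequence, of length $L$, and an entry $z$ outside it. Suppose that $i$ of its entries lie to the left of $z$, and that $j$ are smaller than $z$. By maximality, $i\ne j$. Avoiding the first two patterns gives $L-\max\{i,j\}\le k-3$ and $\min\{i,j\}\le k-3$. Avoiding the last two gives $|i-j|\le k-2$. Add the three inequalities.
\end{proof}

For $n\ge9k^2$, the Erd\H{o}s--Szekeres theorem now gives
\begin{equation}\label{eq:examples}
S_n(\Pi_\uparrow\cup\Pi_\downarrow)=\{\iota_n,\delta_n\},\qquad
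S_n(\Pi_\uparrow\cup\{\delta_k\})=\{\iota_n\}.
\end{equation}
These sets are symmetric, and they do not change if further non-monotone patterns are forbidden. This proves the last statement of Theorem~\ref{thm:eight}.

The lower bounds require comparing two exact counts, which we express in terms of words. Let $m\in\{1,2\}$, $t\ge0$ and $N=a+t$. Let $\mathcal W$ be the set of words with $m$ letters $x$, one letter $y$ and $N$ zeros. For a word $w$, let $[w]$ be the set of words in $\mathcal W$ containing $w$ as a subsequence. The \emph{level} of a letter is the number of zeros to its left.

\begin{observation}\label{obs:super}
The size of $[w]$ does not change when the letters of $w$ are permuted.
\end{observation}

This is the classical count of supersequences (compare~\cite{CS}). Regard the three letters as commuting variables with sum $X$. Matching $w$ greedily shows that the words containing it have generating function $(1-X)^{-1}\prod_i w_i/(1-X+w_i)$.

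The next lemma is in the spirit of Levenshtein's bounds on common supersequences~\cite{Lev}.

\begin{lemma}\label{lem:intersect}
Let $m=2$. Let $u=0^{g_0}x0^{g_1}x0^{g_2}$ and $u'=0^{g_0}y0^{g_1}x0^{g_2}$, and let $v$ be $0^{f_0}y0^{f_1}x0^{f_2}$ or $0^{f_0}x0^{f_1}y0^{f_2}$. Suppose that each of these words has $a$ zeros. Then $|[u]\cap[u']|-|[u]\cap[v]|$ is nonnegative, and it is at least $t+1$ if $f\ne g$.
\end{lemma}

\begin{proof}
Let $P_f$ be the set of pairs $(i,j)$ with $i\ge f_0$, $j-i\ge f_1$ and $N-j\ge f_2$. Then $|P_g|=\binom{t+2}2$. If $f\ne g$, the coordinatewise maximum of $f$ and $g$ has sum greater than $a$, so $|P_f\cap P_g|\le\binom{t+1}2$. It therefore suffices to prove that
\begin{equation}\label{eq:intersect}
|[u]\cap[v]|\le\sum_{s=0}^t\left(\binom{t+2}2-\binom{s+1}2\right)+|P_f\cap P_g|,
\end{equation}
with equality for $v=u'$. Reversing $u$ and $v$ if necessary, assume that $y$ precedes $x$ in $v$.

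A word in $[u]$ is obtained by choosing the levels $(i,j)\in P_g$ of the two letters $x$ and then inserting $y$. For the result to lie in $[v]$, the level of $y$ must be $f_0+s$ with $0\le s\le t$. A suitable insertion at this level exists exactly when $i$ or $j$ lies in
\[
J_s=[f_0+f_1+s,\ f_0+f_1+t].
\]
It is unique, with one exception: if $(i,j)\in P_f$, there are two suitable insertions at level $i$, one on each side of the first $x$. These exceptions give the last term of~\eqref{eq:intersect}.

It remains to show that at least $\binom{s+1}2$ pairs in $P_g$ have neither coordinate in $J_s$. Take the $\binom{s+1}2$ pairs that satisfy the inequalities defining $P_g$ with $N-|J_s|=a+s-1$ in place of $N$. Add $|J_s|$ to each coordinate that is at least $\min J_s$. This gives distinct pairs of the required kind. If $f=g$, the required pairs are those with $j<\min J_s$, and there are exactly $\binom{s+1}2$ of them.
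\end{proof}

\begin{lemma}\label{lem:two}
Let $n>k\ge12$, and suppose that $\B$ is symmetric and that $m=k-a\in\{1,2\}$. Then at least two members of $\Pi$ end with an increasing run of length $k-3$.
\end{lemma}

\begin{proof}
Put $t=n-k-1$, $N=a+t$, and
\[
T=(\D_m,1,\I_N),\qquad T'=(\D_m,\I_N,1).
\]
By Lemma~\ref{lem:slide}, there are $\pi,\rho\in\Pi$ with $\pi_{m+1}<\dots<\pi_k$ and $\rho_m<\dots<\rho_{k-1}$. The pattern $\pi$ fits in $T$, and every pattern that fits in $T$ ends with an increasing run of length $k-3$. So suppose that $\pi$ is the only member of $\Pi$ that fits in $T$. We show that $|\B(T')|>|\B(T)|$, contrary to Lemma~\ref{lem:criterion}.

Encode a permutation respecting $T$ or $T'$ by reading its values from smallest to largest. Write $x$, $y$ or $0$ according as the value lies in $\D_m$, in the singleton or in $\I_N$. For each template this is a bijection onto $\mathcal W$. Each way of fitting a pattern gives a word $w$ in the same manner, and $[w]$ is the set of permutations that contain the pattern in that way.

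Let $v$ be the word of $\rho$ in $T'$ that has $\rho_m,\dots,\rho_{k-1}$ in $\I_N$ and $\rho_k$ in the singleton. By maximality of $a$, some zero of $v$ follows $y$, and for $m=2$ some zero precedes $x$. Moving $\rho_m$ into $\D_m$ gives the word $v^*$, obtained from $v$ by replacing its first zero with $x$. Thus $\B(T')\supseteq[v]\cup[v^*]$. If $m=2$, then
\begin{equation}\label{eq:vstar}
v^*0^{t+1}\in[v^*]\setminus[v],
\end{equation}
because both of its letters $x$ have smaller level than the $x$ of $v$.

Since $\pi_m>\pi_{m+1}$, the entry $\pi_m$ cannot be placed in the last block of $T$. If $m=2$ and $\pi_1<\pi_2$, then $\pi$ fits in $T$ in only one way, and its word is a rearrangement of $v$. Observation~\ref{obs:super} and~\eqref{eq:vstar} then give $|\B(T)|=|[v]|<|\B(T')|$.

We may therefore assume that $\pi_1>\dots>\pi_{m+1}$. Let $u$ be the word of $\pi$ with its first $m$ entries in $\D_m$ and the rest in $\I_N$. It begins with a zero. Let $u'$ be $u$ with its first $x$ replaced by $y$. Let $u''$ and $u^*$ be $u$ with its first and its last zero, respectively, replaced by $y$. Then
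\[
\B(T)=[u]\cup[u']\cup[u''],\qquad \B(T')\supseteq[u]\cup[v]\cup[u^*]\cup[v^*].
\]
Call a word \emph{extra} if it lies in $[u^*]\cup[v^*]$ but not in $[u]\cup[v]$, and let $E$ be the number of extra words. Put $\Delta=|[u]\cap[u']|-|[u]\cap[v]|$. Since $|[u']|=|[v]|$, it suffices to prove that
\begin{equation}\label{eq:goal}
\Delta+E>|[u'']\setminus[u]|.
\end{equation}
Let $g=(g_0,\dots,g_m)$ and $f=(f_0,\dots,f_m)$ list the sizes of the groups of zeros into which the other letters divide $u$ and $v$. A word in $[u'']\setminus[u]$ must begin with $y0^{g_0-1}x$. So the right side of~\eqref{eq:goal} is $1$ for $m=1$, and $t+2$ for $m=2$.

\step{Case $m=1$}
Here $u=0^{g_0}x0^{g_1}$ and $v=0^{f_0}y0^{f_1}$, with $g_0,f_1\ge1$. Choosing the levels of $x$ and $y$, and their order if the levels agree, gives
\[
|[u]\cap[v]|=(t+1)^2+\max\{0,\ t+1-|f_0-g_0|\}.
\]
Hence $\Delta=\min\{t+1,|f_0-g_0|\}$.

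The word $0^{t+1}u^*$ is extra if $g_1\ge1$, and the different word $v^*0^{t+1}$ is extra if $f_0\ge1$. If both conditions hold, then $E\ge2$. If exactly one holds, then $f\ne g$, so $\Delta\ge1$ and $E\ge1$. If neither holds, then $|f_0-g_0|=a$. In that case $\Delta\ge2$ for $t\ge1$, while for $t=0$ we have $\Delta=1$ and the word $0^{a-1}yx0$ is extra. Thus $\Delta+E\ge2$ in all cases.

\step{Case $m=2$}
We use two sources of extra words.
\begin{itemize}
\item If $u\ne0^axx$, then $0^{t+1}u^*$ is extra. It has too few zeros after its first $x$ to contain $u$, and it has no zero after $y$.
\item If $f_0\ge1$, write $v=0^{f_0}\alpha0^{f_1}\beta0^{f_2}$. The $t+2$ words
\[
x0^{f_0-1}\alpha0^{f_1+s}\beta0^{f_2+t+1-s},\qquad 0\le s\le t+1,
\]
are extra. They begin with $x$, and every copy of $\alpha$ in them has level less than $f_0$.
\end{itemize}
If $f=g$, then $f_0\ge1$, and $u\ne0^axx$ because a zero follows $y$ in $v$. Hence $E\ge t+3$, while $\Delta\ge0$ by Lemma~\ref{lem:intersect}.

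If $f\ne g$, then $\Delta\ge t+1$ by the same lemma, and it suffices to show that $E\ge2$. This is clear if $f_0\ge1$. Otherwise $v$ begins with $y0$, and the word in~\eqref{eq:vstar} begins with $yx$ and is extra. A second extra word is $0^{t+1}u^*$ if $u\ne0^axx$, and $0^{a-1}yxx0^{t+1}$ if $u=0^axx$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:four}
Let $n>k\ge12$, and suppose that $\B$ is symmetric and $4\le a<k$. Then at least four members of $\Pi$ have an increasing run of length $\min\{a,k-3\}$. The same holds for decreasing runs, with $d$ in place of $a$.
\end{corollary}

\begin{proof}
For $a\le k-3$, apply Lemma~\ref{lem:slide}. Otherwise apply Lemma~\ref{lem:two} to $\Pi$ and to its reverse complement. Two patterns end with an increasing run of length $k-3$, and two begin with one. A pattern doing both would be $\iota_k$, which is not in $\Pi$.
\end{proof}

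\begin{proof}[Proof of Theorem~\ref{thm:eight}]
The examples were given in~\eqref{eq:examples}. For the lower bounds, Theorem~\ref{thm:marmor} lets us assume that $n>k$.

Suppose that $\Pi$ has no monotone pattern and that $|\Pi|\le7$. Then $a,d<k$, and Theorem~\ref{thm:runs} gives $(k-a)+(k-d)\le7$. Hence $a,d\ge6$ and
\[
\min\{a,k-3\}+\min\{d,k-3\}\ge2k-9>k+1.
\]
The two groups of four patterns given by Corollary~\ref{cor:four} are therefore disjoint, a contradiction.

Suppose that $\Pi$ has exactly one monotone pattern, say $\delta_k$, and that $|\Pi|\le4$. Theorem~\ref{thm:runs} gives $k-4\le a<k$. Corollary~\ref{cor:four} then gives four patterns other than $\delta_k$, again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:quadratic}}\label{sec:quadratic}

We compare a template in which one pattern fits economically with a rearrangement in which every pattern must use many singletons.

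\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Suppose that $\B$ is symmetric. By complementation, assume that $\iota_k\notin\Pi$. Put $z=k/p^2$. The hypothesis on $n$ gives $z\ge1000$. By Theorem~\ref{thm:runs}, the number $m=k-a$ satisfies $1\le m\le p$. By Lemma~\ref{lem:slide}, some $\pi\in\Pi$ begins with an increasing run of length $a$.

Mark one descent of each pattern, and put $R=\lceil k/(5p)\rceil$. The marked positions divide $[0,k]$ into at most $p+1$ intervals, one of which has length at least $k/(2p)\ge2R+m$. So there is an integer $L$ with $R\le L\le a-R$ such that no marked position lies strictly between $L-R$ and $L+m+R$. Put $M=n-a$ and
\[
T=(\I_L,\I_{a-L},1^M),\qquad T'=(\I_L,1^M,\I_{a-L}).
\]

\step{A lower bound for $\B(T)$}
Choose $\sigma\in S_n$ uniformly at random. With probability $1/a!$ its first $a$ entries increase. Then $\sigma$ respects $T$, and these entries match the first $a$ entries of $\pi$.

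Reveal the other $M$ entries one at a time, and extend the match whenever possible. The rank of each new entry relative to the earlier ones is uniform and independent of the past. So, until the match is complete, each entry extends it with conditional probability at least $1/n$. Comparison with a binomial distribution gives
\begin{equation}\label{eq:lower}
\frac{|\B(T)|}{n!}\ge\frac1{a!}\binom Mm n^{-m}\Big(1-\frac1n\Big)^{n-1}\ge\frac{1}{e\,a!\,n^{m}}\binom Mm.
\end{equation}

\step{An upper bound for $\B(T')$}
Consider an occurrence of a member of $\Pi$ in a permutation respecting $T'$. Suppose that it omits $j_1$ entries of the first block and $j_2$ entries of the last. It then uses $m+j$ singletons, where $j=j_1+j_2$. All descents of the pattern lie in $[L-j_1,\ L+m+j_2]$. One of them is marked, so $j\ge R$.

Given the pattern, $j_1$ and $j_2$, choose the values in the occurrence, then the singletons it uses, and then the places of the other values. The number of permutations arising is at most
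\[
\binom nk\binom M{m+j}\frac{(n-k)!}{j_1!\,j_2!}.
\]
We have $\sum_{j_1+j_2=j}1/(j_1!\,j_2!)=2^j/j!$ and $\binom M{m+j}\le\binom Mm n^j/j!$. Therefore
\begin{equation}\label{eq:upper}
\frac{|\B(T')|}{n!}\le\frac p{k!}\binom Mm\sum_{j\ge R}\frac{(2n)^j}{(j!)^2}\le\frac p{k!}\binom Mm2^{1-R}.
\end{equation}
The last step uses $j!\ge(j/e)^j$ and $R^2\ge40n$.

\step{Comparison}
We have $a!/k!\le a^{-m}$, $n/a\le2n/k\le z$ and $R\ge pz/5$. Dividing~\eqref{eq:upper} by~\eqref{eq:lower} gives
\[
\frac{|\B(T')|}{|\B(T)|}\le2ep\,z^{p}\,2^{-pz/5}\le\big(6z\,2^{-z/5}\big)^p<1.
\]
This contradicts Lemma~\ref{lem:criterion}.
\end{proof}

\section{Further remarks and open problems}\label{sec:further}

\subsection{The range of the tight bound}
By Theorem~\ref{thm:eight}, the bound $k-1$ fails at lengths of order $k^2$. We expect it to hold until then.

\begin{conjecture}\label{conj}
There is a constant $c>0$ with the following property. If $\Pi\subseteq S_k$ contains a non-monotone pattern and $S_n(\Pi)$ is symmetric for some $k\le n\le ck^2$, then $|\Pi|\ge k-1$.
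\end{conjecture}

We have not proved this. Theorem~\ref{thm:runs} gives it for sets with $a+d\le k+1$, and Theorem~\ref{thm:linear} gives it in a linear range for all sets. Theorem~\ref{thm:quadratic} reaches the quadratic range, but with a constant that depends on $|\Pi|$. Lemma~\ref{lem:fit} alone cannot go beyond a linear range, since $\iota_k$ or $\delta_k$ fits in every template of size $2k$.

\subsection{Finite classes}
Theorem~\ref{thm:quadratic} does not cover sets containing both $\iota_k$ and $\delta_k$. If such a set has between $3$ and $k-2$ elements and $k$ is large, then $S_n(\Pi)$ is not symmetric for $k\le n\le5k/4$, and it is empty for $n>(k-1)^2$. Our results leave the lengths in between open, even for $|\Pi|=3$.

\end{document}
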